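# From Formulas to Split Graphs: A Direct Proof that ℓ-round Power Domination is W[2ℓ]-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\ell$-round $k$-Power Dominating Set, a selection of vertices marks its closed neighborhood in the first round. In each later round, every marked vertex with at most $k$ unmarked neighbors marks them, and the whole graph must be marked after $\ell$ rounds. Göttlicher, Hofmann and Niederbudde proved through a chain of reductions that this problem is $W[2\ell]$-complete for all fixed $k,\ell\ge 1$. We give a short proof that replaces the chain by one graph construction and one invariant. It shows that the problem is already hard on split graphs. A small change to the construction settles the case left open in their classification: with pre-marked vertices, $\ell$-round $k$-Forcing is $W[2\ell-2]$-complete for $\ell\ge2$. We also give short proofs of their $W[P]$-completeness results.

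## 1 Introduction

Power Dominating Set (PDS) and Zero Forcing (ZF) both ask for a few vertices from which marks spread over an entire graph. A mark spreads when a marked vertex has a single unmarked neighbor. ZF starts this process from the selected vertices, and PDS starts it from their closed neighborhood. Well-studied variants limit the number of rounds to $\ell$ [2], let a vertex mark up to $k$ neighbors at once [5, 8], or provide pre-marked vertices at no cost [7].

PDS is NP-complete [15], even on split graphs [16]. With the solution size as parameter, it is $W[P]$-complete [6], whereas ZF is fixed-parameter tractable [1]. Göttlicher, Hofmann and Niederbudde [14] recently classified the combinations of these variants (Table 1). Their central theorem is that $\ell$-round $k$-PDS is $W[2\ell]$-complete, as is its generalization to arbitrary initializations.

| Round limit | Threshold | ZF | Pre-marked ZF | PDS |
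|---|---|---|---|---|
| none | $1$ | FPT [1] | $W[P]$, Thm. 9 | $W[P]$ [6], Thm. 9 |
| none | fixed $k>1$ | $W[P]$, Thm. 9 | $W[P]$, Thm. 9 | $W[P]$, Thm. 9 |
| fixed $\ell$ | fixed $k\ge1$ | FPT, polynomial kernel [14] | $\boldsymbol{W[2\ell-2]}$ **for** $\boldsymbol{\ell\ge2}$, Thm. 7 | $W[2\ell]$, Thm. 4 |

*Table 1. The classification of [14], with pointers to our proofs. Each $W$-entry denotes completeness. The bold entry is new: [14] shows $W[2\ell-4]$-hardness for $\ell\ge3$ and membership in $W[2\ell]$.*

The difficult half of the central theorem is the lower bound. It is natural to simulate a monotone formula by marking its true gates. However, a solution has to mark the false gates as well, and marks can travel against the direction of evaluation. The proof in [14] uses five transformations:

1. It normalizes the fan-out of a circuit.
2. It translates the circuit into an auxiliary forcing problem with optional and pre-marked vertices.
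3. It removes the optional vertices with timer gadgets.
4. It absorbs the pre-marked vertices into the initialization.
5. It simulates that initialization by domination.

We reduce to PDS in one step. A true gate on level $j$ is marked by round $j$, and we allow false gates to be marked at any later time. A satisfied formula has a true gate on every level. We therefore give each two gates on a level a common neighbor, through which a true gate marks all the others one round late. A single invariant shows that these extra forces, and all backward forces, come too late to affect the evaluation. No timers, optional vertices or auxiliary problems are needed.

Several ingredients come from earlier work. The simulation of an and-gate by a marked vertex follows [6, 14]. Matching levels with rounds, and combining a clique with more copies than the solution can touch, are taken from [14]. Replicated gadgets also occur in the reduction of Aazami and Stilp [3]. Our upper bound is the simulation from [14], written as a recurrence. The simplification lies in letting the formula clean up after itself, and in using $k$ twin vertices per gate to handle the threshold.

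Section 2 fixes the notation. Section 3 contains the complete proof of the central theorem. Sections 4 and 5, on which Section 3 does not depend, treat pre-marked vertices and unbounded propagation.

## 2 Preliminaries

Graphs are finite, simple and undirected, and $N(\cdot)$ and $N[\cdot]$ denote open and closed neighborhoods. A graph is *split* if its vertices can be partitioned into a clique and an independent set.

**Forcing Problems.** We use the conventions of [14]. For a threshold $k\ge1$ and an initial set $M_1\subseteq V(G)$, let

$$M_{i+1}=M_i\cup\bigcup\{N(u) : u\in M_i,\ |N(u)\setminus M_i|\le k\}.$$

A vertex $u$ as in this union *forces* its unmarked neighbors. Given $G$ and a parameter $d$, the $\ell$-round problems ask for a selection $S\subseteq V(G)$ with $|S|\le d$ such that $M_\ell=V(G)$. The unbounded problems only require $M_i=V(G)$ for some $i$. The initial set depends on the problem:

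- In *$k$-Power Dominating Set*, $M_1=N[S]$.
- In *$k$-Forcing*, $M_1=S$.
- In *Pre-Marked $k$-Forcing*, $M_1=S\cup P$ for a given set $P$.
- In *Generalized $k$-Forcing*, $M_1=\bigcup_{u\in S}\eta(u)$ for a given map $\eta\colon V(G)\to 2^{V(G)}$.

Throughout, $k$ and $\ell$ are constants.

**Parameterized Complexity.** We refer to [13] for the $W$-hierarchy and parameterized reductions. A *$t$-normalized formula* is a rooted tree with $t$ alternating layers of and- and or-gates above its leaves, which are literals. The root is an and-gate, and every gate has at least one child. Gates with one child can be used to pad shallower formulas. A formula is *monotone* if no variable is negated. We identify an assignment with its set of true variables. The only external result used in Sections 3 and 4 is the normalization theorem.

**Fact 1** (Downey and Fellows [9]; see also [13, Chapter 7]). *Let $t\ge2$ be even. Deciding whether a $t$-normalized formula has a satisfying assignment of size $d$, with parameter $d$, is in $W[t]$. It is $W[t]$-hard even for monotone formulas.*

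We may read "size $d$" as "size at most $d$". For hardness, the two readings agree on monotone formulas with at least $d$ variables. For membership, add $d$ new variables $z$ with clauses $z\vee\neg z$. Membership also tolerates empty gates, since these are constants and can be propagated away.

## 3 Power Domination with a Round Limit

### Lower Bound

In a $2\ell$-normalized formula, number the layers of or-gates $1,\dots,\ell$ from the bottom, and call this number the *level* of an or-gate. The children of a gate on level $1$ are variables, and the children of the root are the gates on level $\ell$. Every other and-gate has its parent on some level $j\ge2$ and its children on level $j-1$.

**Lemma 2.** *Given a monotone $2\ell$-normalized formula $F$ with at least $d$ variables, one can construct in polynomial time a split graph $G$ with the following property. The formula has a satisfying assignment of size at most $d$ if and only if $(G,d)$ is a yes-instance of $\ell$-round $k$-Power Dominating Set.*

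*Proof.* Create one vertex for each variable. Then add $d+1$ disjoint *copies* of the following structure. The variables are shared and belong to no copy.

1. For each or-gate $g$, create a *block* $B_g$ of $k$ vertices. If $g$ is on level $1$, join all of $B_g$ to the variables of $g$.
2. For each and-gate other than the root, create an *and-vertex*. Join it to all vertices in the blocks of its parent and of its children.
3. For each two distinct or-gates on the same level, create a *pair vertex*. Join it to all vertices in their two blocks.

Finally, make all vertices outside the blocks a clique. The block vertices form an independent set, so $G$ is split.

**From an assignment to a selection.** Let $S$ be a satisfying assignment, and select its variables. As $F$ is monotone, $S$ is not empty. Hence:

> (A) $M_1$ contains all vertices outside the blocks, and the block of every true gate on level $1$.

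By induction, $B_g\subseteq M_j$ for every true gate $g$ on level $j$. Indeed, for $j\ge2$, the gate $g$ has a true child $a$, and all children of $a$ have their blocks in $M_{j-1}$. The and-vertex of $a$ thus has no neighbors outside $M_{j-1}$ except in $B_g$, and it forces them.

All gates on level $\ell$ are true, so their blocks lie in $M_\ell$. Now let $j<\ell$. Descending from the root along true gates, we find a true gate $g$ on level $j$. For any other gate $h$ on that level of the same copy, the pair vertex of $g$ and $h$ has no neighbors outside $M_j$ except in $B_h$. Hence $B_h\subseteq M_{j+1}\subseteq M_\ell$. Thus $M_\ell=V(G)$.

**From a selection to an assignment.** Let $S$ be a solution with $|S|\le d$. Fix a copy that contains no vertex of $S$, and evaluate $F$ with exactly the selected variables set to true. We prove the following for all or-gates $g$ of this copy by induction on $i$.

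> ($*$) If $g$ is on level $j$ and $B_g$ meets $M_i$, then either $j<i$, or $j=i$ and $g$ is true.

For $i=1$, the block $B_g$ can meet $N[S]$ only if it is adjacent to a selected variable. Then $g$ is on level $1$ and is true.

Assume ($*$) for $i$, and let $B_g$ meet $M_{i+1}$. If $j\le i$, there is nothing to show, so let $j\ge i+1$. By ($*$), all blocks of this copy on levels $j$ and higher are disjoint from $M_i$. In particular, some vertex $u$ forces a vertex of $B_g$ in this step. The $k$ unmarked vertices of $B_g$ are all adjacent to $u$, so every other neighbor of $u$ lies in $M_i$.

The vertex $u$ is not a variable, because $j\ge2$. It is neither a pair vertex nor the and-vertex of the parent of $g$, because these are adjacent to a second block on level $j$ or $j+1$. So $u$ is the and-vertex of a child $a$ of $g$. The children of $a$ are on level $j-1\ge i$, and their blocks lie in $M_i$. By ($*$), we have $j-1=i$ and they are all true. Hence $j=i+1$ and $g$ is true, which completes the induction.

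Since $M_\ell=V(G)$, the case $i=\ell$ of ($*$) shows that all gates on level $\ell$ are true. The selected variables therefore satisfy $F$. ∎

### Upper Bound

The forcing rule can be written as a disjunction of conjunctions. For a vertex $v$ of an $n$-vertex graph, let

$$\mathcal T(v)=\{\{v\}\}\cup\{N[u]\setminus K : u\in N(v),\ K\subseteq N(u),\ |K|\le k\}.$$

This family has $n^{O(k)}$ members. The inclusion $N[u]\setminus K\subseteq M_i$ holds for some such $K$ exactly when $u$ is marked and has at most $k$ unmarked neighbors. Hence $v\in M_{i+1}$ if and only if $T\subseteq M_i$ for some $T\in\mathcal T(v)$.

**Lemma 3.** *$\ell$-round Generalized $k$-Forcing is in $W[2\ell]$.*

*Proof.* Let the variable $x_u$ express that $u$ is selected, and define

$$\varphi_1(v)=\bigvee_{u:\,v\in\eta(u)}x_u,\qquad \varphi_{i+1}(v)=\bigvee_{T\in\mathcal T(v)}\ \bigwedge_{w\in T}\varphi_i(w).\tag{1}$$

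By induction, $\varphi_i(v)$ is true if and only if $v\in M_i$. So the solutions are the satisfying assignments of $\bigwedge_v\varphi_\ell(v)$. This formula is $2\ell$-normalized and has size $n^{O(k\ell)}$, and Fact 1 applies. ∎

Power domination is the case $\eta(u)=N[u]$. Fact 1 and the two lemmas thus give the main theorem.

**Theorem 4.** *For all fixed $k,\ell\ge1$, both $\ell$-round $k$-Power Dominating Set and $\ell$-round Generalized $k$-Forcing are $W[2\ell]$-complete. This remains true on split graphs.*

## 4 Pre-Marked Forcing with a Round Limit

Without domination, it takes one additional round to pass from the variables to the first level. We show that this costs exactly two levels of the $W$-hierarchy.

**Lemma 5.** *For $\ell\ge2$, Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-2]$-hard.*

*Proof.* Apply the construction of Lemma 2 to a monotone $2(\ell-1)$-normalized formula, omitting the clique edges. Whenever a variable $x$ is joined to a block $B_g$, replace these $k$ edges by a new *relay* vertex adjacent to $x$ and to all of $B_g$. The relay belongs to the copy of $B_g$. Attach a leaf to each variable. Pre-mark everything except the variables and the blocks, and keep the solution size $d$.

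The two directions of Lemma 2 start from (A) and from the case $i=1$ of ($*$). After that, they use only the edges between blocks and and- or pair vertices, and the fact that blocks above level $1$ have no other neighbors. These are unchanged. It therefore suffices to verify the two starting points with $M_2$ in place of $M_1$. Both arguments then apply, one round later.

**From an assignment to a selection.** Select the true variables. In round $2$, the leaves mark all variables, and the relays of the selected variables mark the blocks of all true gates on level $1$. This is (A).

**From a selection to an assignment.** Fix a copy without selected vertices. None of its blocks meets $M_1$. A vertex that forces a vertex of such a block $B_g$ in round $2$ has all its neighbors outside $B_g$ in $M_1$. It is thus not adjacent to a second block, so it is a relay, and its variable is selected. Hence $g$ is a true gate on level $1$, as ($*$) requires. ∎

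For the matching upper bound, we remove a bottom layer of conjunctions that matter only when they have at most $d$ inputs. Naming subsets of the solution by new variables is a familiar way to handle gates of parameter-bounded fan-in; compare [10].

**Lemma 6.** *For $\ell\ge2$, Pre-Marked $\ell$-round $k$-Forcing is in $W[2\ell-2]$.*

*Proof.* Start the recurrence (1) from

$$\varphi_2(v)=\bigvee_{T\in\mathcal T(v)}\ \bigwedge_{w\in T\setminus P}x_w .$$

The formula $\Phi=\bigwedge_v\varphi_\ell(v)$ describes the solutions and has $2\ell-2$ layers above these bottom conjunctions.

Replace each bottom conjunction $\bigwedge_{w\in R}x_w$ by $\bigvee_f y_f$, where $f$ ranges over the injective maps $R\to\{1,\dots,d\}$ and the $y_f$ are new variables. Merge this disjunction into the or-gate above it. Add to the root the clause $\neg y_f\vee\neg y_{f'}$ whenever $f(w)=f'(w')$ for some $w\ne w'$. After padding, the result $\Psi$ is $(2\ell-2)$-normalized, and it can be built in time $(d!)^{O(1)}n^{O(k\ell)}$. We claim that there is a solution of size at most $d$ if and only if $\Psi$ has a satisfying assignment of size at most $2^d$.

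**From a selection to an assignment.** Given a solution $S$, fix an injection $h\colon S\to\{1,\dots,d\}$. Set $y_f$ to true exactly if $f$ is a restriction of $h$. At most $2^d$ variables are true, the new clauses hold, and the replacement of each true bottom conjunction is true. So $\Psi$ is satisfied.

**From an assignment to a selection.** Let $S$ be the union of the domains of the maps $f$ with $y_f$ true. These maps give a number to every vertex of $S$. By injectivity and the new clauses, they never give the same number to two vertices, so $|S|\le d$. Whenever the replacement of a bottom conjunction is true, its set $R$ lies in $S$. By monotonicity, $S$ satisfies $\Phi$. ∎

**Theorem 7.** *For all fixed $k\ge1$ and $\ell\ge2$, Pre-Marked $\ell$-round $k$-Forcing is $W[2\ell-2]$-complete.*

For $\ell=1$, the problem merely asks whether $|V(G)\setminus P|\le d$. Without pre-marked vertices, each round multiplies the number of marked vertices by at most $k+1$. Yes-instances then have at most $d(k+1)^{\ell-1}$ vertices, which is the kernel observed in [14].

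## 5 Hardness of Unbounded Forcing

Without a round limit, late forces are no longer harmless, and we exclude unwanted forces by forts. A *fort* is a set $Z$ such that every vertex outside $Z$ has either no neighbor or more than $k$ neighbors in $Z$ (see [12] for $k=1$). If $M_1$ is disjoint from a fort, no vertex of the fort can be the first one to be forced. Hence the initial set of a solution meets every nonempty fort.

An instance of *Minimum Axiom Set* consists of a finite set $U$, a set of *rules* $(A,x)$ with $A\subseteq U$ and $x\in U$, and a parameter $d$. The *closure* $\operatorname{cl}(X)$ is the least superset of $X$ that contains $x$ whenever it includes $A$ for a rule $(A,x)$. The question is whether $\operatorname{cl}(X)=U$ for some $X\subseteq U$ with $|X|\le d$.

**Fact 8** ([11]; see also [4]). *Minimum Axiom Set is $W[P]$-complete.*

**Theorem 9.** *For fixed $k\ge1$, the problems Pre-Marked $k$-Forcing, $k$-Power Dominating Set and Generalized $k$-Forcing are $W[P]$-complete. For fixed $k\ge2$, so is $k$-Forcing.*

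*Proof.* All four problems are in $W[P]$, since we can guess $S$ with $O(d\log n)$ bits and simulate the process. For hardness, take an instance of Minimum Axiom Set. We may assume that $1\le d\le|U|$, that there is at least one rule, and that $x\notin A$ for every rule $(A,x)$.

Build a graph $H$ as follows. For each $x\in U$, create a path $Q_x$ on $k+1$ vertices, and call one of its ends $q_x$. For each rule $(A,x)$, create a *rule vertex* adjacent to $q_x$ and to all vertices of the paths $Q_a$ with $a\in A$. Every $X\subseteq U$ has two properties.

1. If all vertices outside the paths $Q_x$ are marked, and $q_x$ is marked for all $x\in X$, then $Q_x$ is eventually marked for all $x\in\operatorname{cl}(X)$. Indeed, a marked end marks its path, and the vertex of a rule $(A,x)$ marks $q_x$ once the paths of $A$ are marked.
2. The set $Z_X=\bigcup_{x\notin\operatorname{cl}(X)}Q_x$ is a fort. Indeed, if the vertex of a rule $(A,x)$ has a neighbor in $Z_X$, then $A\not\subseteq\operatorname{cl}(X)$, so it has at least $k+1$ neighbors there.

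**Pre-Marked $k$-Forcing.** Pre-mark the rule vertices of $H$. If $\operatorname{cl}(X)=U$, then $\{q_x:x\in X\}$ is a solution by property 1. Conversely, given a solution $S$, let $X=\{x:S\cap Q_x\ne\emptyset\}$. The fort $Z_X$ is disjoint from $M_1$ and thus empty. So $\operatorname{cl}(X)=U$ and $|X|\le|S|$.

**$k$-Forcing for $k\ge2$.** Add a path $L$ to $H$ and join each of its vertices to exactly one rule vertex, so that each rule vertex has $k+1$ neighbors on $L$. This path plays the role of the $k$-ary tree in [14]. Allow $d+1$ selected vertices.

Selecting an end of $L$ marks $L$ and all rule vertices, since each vertex of $L$ has at most two unmarked neighbors when it is reached. Adding $\{q_x:x\in X\}$ gives a solution if $\operatorname{cl}(X)=U$. Conversely, $L$ is a fort, so a solution contains a vertex of $L$ and meets at most $d$ paths $Q_x$. The set $Z_X$ is still a fort, and we conclude as before.

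**$k$-Power Dominating Set and Generalized $k$-Forcing.** Take $d+1$ copies of $H$. For each $x\in U$, add a vertex $s_x$ adjacent to all of $Q_x$ in every copy. Make the vertices $s_x$ and all rule vertices a clique.

If $\operatorname{cl}(X)=U$, we may assume $X\neq\emptyset$, and $\{s_x:x\in X\}$ is a solution by property 1. Conversely, given a solution $S$ with $|S|\le d$, let $X=\{x:s_x\in S\}$ and fix a copy without selected vertices. In this copy, $Z_X$ is still a fort, since each $s_x$ has $0$ or $k+1$ neighbors in it. It is disjoint from $N[S]$ and hence empty, so $\operatorname{cl}(X)=U$. Generalized $k$-Forcing contains $k$-PDS as a special case. ∎

## 6 Conclusion

The $W[2\ell]$-hardness of $\ell$-round power domination rests on one observation: if truth is encoded by being marked on time, the true gates can mark the false ones without disturbing the evaluation. This yields a direct reduction to split graphs for every forcing threshold. The same construction, delayed by one round, gives the exact level for pre-marked forcing, so all $W$-entries of Table 1 are now completeness results. The question from [14] of whether unbounded Zero Forcing has a polynomial kernel is not addressed by these methods.
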